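\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CG}{\mathrm{CG}}
\newcommand{\prv}{\operatorname{prev}}
\newcommand{\nxt}{\operatorname{next}}

\title{A short proof of the directed flat wall theorem excluding a cross-row grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatzel, Kawarabayashi, Kreutzer and Wiederrecht recently proved a flat wall theorem for digraphs that exclude a cross-row grid as a butterfly minor.
Their argument builds on the machinery of the earlier directed flat wall theorems and gives exponential bounds.

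We give a short proof whose only external ingredient is Menger's theorem.
It also gives polynomial bounds: if the cross-row grid of order $t$ is excluded, then every wall of order $2^{14}t^3(r+t)$ contains a wall of order $r$ that is flat after deleting at most $96t^2$ vertices.
\end{abstract}

\section{Introduction}

The flat wall theorem of Robertson and Seymour~\cite{RS} is the first step on the way from the grid theorem to the structure of graphs with an excluded minor.
It says that, in the absence of a large clique minor, every large wall has a subwall around which the graph is essentially planar once a bounded set of apex vertices is deleted.
Proofs with polynomial bounds were later found by Kawarabayashi, Thomas and Wollan~\cite{KTW} and by Chuzhoy~\cite{Chu}.

For digraphs, cylindrical walls are supplied by the directed grid theorem of Kawarabayashi and Kreutzer~\cite{KK}.
Giannopoulou, Kawarabayashi, Kreutzer and Kwon~\cite{GKKK} proved two flat wall theorems in this setting.
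One excludes a transitive tournament, which is not strongly connected.
The other excludes a bidirected clique, but has to tolerate rows of the wall that are full of crosses.
Hatzel, Kawarabayashi, Kreutzer and Wiederrecht~\cite{HKKW} avoid both defects by excluding the \emph{cross-row grid}, a cylindrical grid with one such row.
They show that every large wall then contains a flat wall.

Their proof follows~\cite{GKKK} and its adaptation by Giannopoulou and Wiederrecht~\cite{GW}.
The hard part is to remove long jumps over the wall, because a path may land in a small region of the wall, leave it by a second jump, and so on.
In~\cite{HKKW} this takes coloured tilings on two scales, two kinds of auxiliary digraphs, half-integral linkages, and a marking procedure with exponentially many rounds.
It also takes a theorem on packing $X$-paths and a construction of clique minors that combines six lemmas of~\cite{GKKK}.

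We prove the theorem of~\cite{HKKW} without any of these tools.
We cut the wall into slices and treat each slice $L$ on its own, regarding the rest of the wall as just another part of the digraph.
Menger's theorem is applied to the paths that leave the middle of $L$ and return \emph{to the perimeter of $L$ itself}.
If there are many, a single spiral routing produces the cross-row grid.
Otherwise a few vertices meet them all.
Since almost all of the wall leads back to $L$, these vertices also cut a piece of $L$ off from almost all other slices, however many jumps a path takes.
We thus obtain many slices that do not interact.
They cannot all contain crosses, and a slice without crosses contains a flat wall.

Parts of this plan come from earlier work.
Finding many disjoint subwalls, each of which is either flat or crossed, is the strategy of the undirected proofs, and our arrangement of the subwalls in one line resembles that of~\cite{Chu}.
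Menger's theorem is already used in~\cite{GW,HKKW} to separate tiles from a perimeter.
Lemmas~\ref{lem:assemble} and~\ref{lem:cross} are versions of the lemmas on cross slices in~\cite{HKKW}, and the directed separations in Lemma~\ref{lem:tame} are chosen as they are there.
The simplification comes from Section~\ref{sec:long}.
All of these lemmas are proved in full below.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$.

\paragraph{Paths and jumps}
Paths and walks are directed, and \emph{disjoint} means vertex-disjoint.
A \emph{jump} of a subgraph $H$ is a path with at least one edge that has both ends, but no internal vertex, in $H$.
In particular every edge of $H$ is a jump of $H$.
We freely replace a walk between two distinct vertices by a path with the same ends contained in it.

\paragraph{Butterfly minors and models}
A \emph{butterfly minor} of $D$ arises from a subgraph of $D$ by repeatedly contracting an edge that is the only out-edge of its tail or the only in-edge of its head.
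We exhibit a butterfly minor $H$ by a \emph{model}.
This consists of disjoint subgraphs $\mu(v)$ for $v\in V(H)$, each the union of an in-branching and an out-branching that share only their root, and, for each edge $(u,v)$ of $H$, a path from the out-branching of $\mu(u)$ to the in-branching of $\mu(v)$.
These paths must be internally disjoint from one another and from all $\mu(v)$.

\paragraph{Directed separations}
A \emph{directed separation} of $D$ is a pair $(X,Y)$ with $X\cup Y=V(D)$ and no edge from $Y\setminus X$ to $X\setminus Y$.
Its \emph{separator} is $X\cap Y$.

\begin{theorem}[Menger~\cite{Menger}]
For vertex sets $X,Y$ in a digraph and $k\geq 1$, there are either $k$ disjoint paths from $X$ to $Y$, or fewer than $k$ vertices that meet every path from $X$ to $Y$.
\end{theorem}

\section{Cylindrical walls}

The \emph{cylindrical grid} with $n$ columns and $2m$ levels has vertex set $[n]\times\mathbb Z_{2m}$.
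Its edges are $(i,h)\to(i,h+1)$ for all $h$, together with $(i,h)\to(i+1,h)$ for odd $h$ and $(i+1,h)\to(i,h)$ for even $h$.
So columns run \emph{down}, odd levels run to the \emph{right}, and even levels run to the \emph{left}.

\begin{definition}[Wall]
A \emph{wall} is obtained from a cylindrical grid as follows.
Replace each vertex $(i,h)$ by a path with at least one edge, the \emph{junction} $(i,h)$, whose first vertex receives the in-edges and whose last vertex sends the out-edges.
Then subdivide the edges of the grid arbitrarily, turning them into \emph{segments}.
If $n=m$, the wall has \emph{order} $n$.
\end{definition}

Walls of order $n$ are exactly the cylindrical walls of order $n$ of~\cite{HKKW}.
We write $C_i$ for the cycle formed by column $i$ and $P_h$ for the horizontal path on level $h$.
The cycles $C_1$ and $C_n$ form the \emph{perimeter}.
The first vertices of the paths $P_h$ are the \emph{entries} of the wall, and their last vertices are its \emph{exits}.

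The \emph{slice} $W[i,j]$ of a wall $W$ consists of the junctions in columns $i,\dots,j$ and the segments between them.
It is a strongly connected wall of \emph{width} $j-i+1$.
A \emph{tile} consists in the same way of the junctions in a range of at least two columns and a range of at least two levels.
A tile $T$ is \emph{crossed} in a digraph $D$ if $D-(V(W)\setminus V(T))$ contains two disjoint paths, one from the top of the leftmost column of $T$ to the bottom of its rightmost column, and one from the top of the rightmost column to the bottom of the leftmost.

If a vertex $x$ lies in a junction, then $\prv(x)$ and $\nxt(x)$ both denote this junction.
If $x$ is internal to a segment, they denote the junctions at which this segment starts and ends.
Junctions $(i,h)$ and $(i',h')$ are \emph{close} if $|i-i'|\leq1$ and $h-h'\in\{-1,0,1\}$ in $\mathbb Z_{2m}$.
A jump of $W$ from $x$ to $y$ is \emph{short} if $\prv(x)$ and $\nxt(y)$ are close.

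We use two symmetries.
Exchanging left and right turns a wall into a wall, and so does reversing all edges, in both cases after renumbering the levels.
Reversal exchanges entries with exits and $\prv$ with $\nxt$.

\section{Crosses and the cross-row grid}

The \emph{cross-row grid} $\CG_t$ is the cylindrical grid with $t$ columns and $2t$ levels together with the edges
\[
(j,1)\to(j+1,2)\quad\text{and}\quad(j+1,1)\to(j,2)\qquad(1\leq j<t).
\]
The map $(j,h)\mapsto(j,3-h)$ shows that $\CG_t$ is isomorphic to its reverse.
So excluding it is compatible with both symmetries.

From now on $t$ is fixed.
A \emph{band} of a wall consists of the junctions on $2t+2$ consecutive levels, the first of which is odd, and the segments between them.

\begin{definition}[Cross]
A path goes \emph{around} a band $B$ \emph{from $c$ to $c'$} if it starts at the last vertex of $C_c\cap B$, ends at the first vertex of $C_{c'}\cap B$, and is otherwise disjoint from $B$.
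It need not stay in the wall.
A \emph{cross around $B$} consists of two disjoint paths around $B$, from $\alpha$ to $\delta$ and from $\beta$ to $\gamma$, where $\alpha<\beta$ and $\gamma<\delta$.
\end{definition}

Every cross-row grid in this paper is built by the following lemma.

\begin{lemma}\label{lem:assemble}
Let $B$ be a band of a wall in a digraph $D$.
Consider columns $v_1<\dots<v_t$ and, for $1\leq j<t$, columns with
\[
v_j<\alpha_j<\beta_j<v_{j+1}\quad\text{and}\quad v_j<\gamma_j<\delta_j<v_{j+1}.
\]
If there are pairwise disjoint paths around $B$ from $v_j$ to $v_j$, from $\alpha_j$ to $\delta_j$, and from $\beta_j$ to $\gamma_j$, for all $j$, then $\CG_t$ is a butterfly minor of $D$.
\end{lemma}

\begin{proof}
Number the levels of $B$ by $1,\dots,2t+2$.
Its levels $2,\dots,2t+1$ represent the levels of $\CG_t$ modulo $2t$.
For these levels $h$, start with the junction $(v_j,h)$ as $\mu(j,h)$.
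We enlarge the first and the last of these, omitting terms with undefined indices.

To $\mu(j,2)$ add column $v_j$ from level $1$ to level $2$, the part of $P_1$ from column $\delta_{j-1}$ to column $v_j$, and the path that goes down column $\gamma_j$ from level $1$ to level $2$ and then along $P_2$ to column $v_j$.
These form an in-branching rooted at the first vertex of the junction.

To $\mu(j,2t+1)$ add column $v_j$ down to level $2t+2$, the part of $P_{2t+2}$ from column $v_j$ to column $\beta_{j-1}$, and the path that follows $P_{2t+1}$ to column $\alpha_j$ and then goes down to level $2t+2$.
These form an out-branching rooted at the last vertex of the junction.

The subgraphs $\mu(j,h)$ are disjoint because $\gamma_j<\delta_j$ and $\alpha_j<\beta_j$.
The given paths lead from $\mu(j,2t+1)$ to $\mu(j-1,2)$, $\mu(j,2)$ and $\mu(j+1,2)$.
They represent the edges of $\CG_t$ from level $1$ to level $2$.
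All other edges are represented by the unused parts of $P_2,\dots,P_{2t+1}$ and of the columns $v_j$ in $B$.
\end{proof}

Crosses, in turn, arise from walks that pass over a column or a level.

\begin{lemma}\label{lem:cross}
Let $B$ be a band of a wall $W$, and number the remaining levels consecutively, starting just below $B$.
Let $R$ be a walk disjoint from $B$ that starts in the junction $(i,h)$ and ends in the junction $(i',h')$.
Then $W\cup R$ contains a cross around $B$ in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R$ avoids a column $C_c$ with $c$ strictly between $i$ and $i'$.
\item $R$ avoids $C_c\cup C_{c'}\cup P_\ell$, where $c<\min\{i,i'\}$ and $c'>\max\{i,i'\}$ are columns not on the perimeter, and $\ell$ lies between $h$ and $h'$ and differs from each by at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
See Figure~\ref{fig:cross}.
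Let $R^*$ be the walk that goes from $B$ down column $i$ to the start of $R$, follows $R$, and goes down column $i'$ to $B$.
In case (i), $R^*$ and column $c$ give a cross.

In case (ii) we may assume by symmetry that $P_\ell$ runs to the right.
Let $Q$ go from $B$ down column $c$ to level $\ell$, along $P_\ell$ to column $c'$, and down to $B$.
If $h<\ell<h'$, then $Q$ and $R^*$ give a cross.
If $h'<\ell<h$, we replace $R^*$ by the following walk.
Go from $B$ down column $c-1$ to level $\ell+2$, along $P_{\ell+2}$ to column $i$, and down to the start of $R$.
Follow $R$.
Then go down column $i'$ to level $\ell-2$, along $P_{\ell-2}$ to column $c'+1$, and down to $B$.
This walk avoids $Q$, starts to its left and ends to its right.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55,>=latex,thick]
\begin{scope}
\draw[gray!50,thin] (0,0) rectangle (6,5);
\draw[->] (3,5)--(3,0);
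\draw[blue] (1,5)--(1,3);
\draw[->,blue,dashed] (1,3) to[bend left] (5,2);
\draw[->,blue] (5,2)--(5,0);
\end{scope}
\begin{scope}[xshift=7.5cm]
\draw[gray!50,thin] (0,0) rectangle (6,5);
\draw[->] (1,5)--(1,2.5)--(5,2.5)--(5,0);
\draw[blue] (2.7,5)--(2.7,3.7);
\draw[->,blue,dashed] (2.7,3.7) to[bend left] (3.3,1.3);
\draw[->,blue] (3.3,1.3)--(3.3,0);
\end{scope}
\begin{scope}[xshift=15cm]
\draw[gray!50,thin] (0,0) rectangle (6,5);
\draw[->] (1,5)--(1,2.5)--(5,2.5)--(5,0);
\draw[blue] (0.4,5)--(0.4,1.3)--(2.7,1.3);
\draw[->,blue,dashed] (2.7,1.3) to[bend left] (3.3,3.7);
\draw[->,blue] (3.3,3.7)--(5.6,3.7)--(5.6,0);
\end{scope}
\end{tikzpicture}
\caption{The three crosses of Lemma~\ref{lem:cross}, with the wall cut open along $B$. The walk $R$ is dashed.}
\label{fig:cross}
\end{figure}

\section{Drawings and decompositions}\label{sec:drawings}

Flatness in~\cite{HKKW} asks for a drawing, with crossings allowed, in which each cycle of the wall separates the digraph once a layer around the cycle is removed.
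We recall the notions involved.
Cycles and blocks in this section are those of the underlying undirected graph.

Draw a wall $W$ with $n$ columns in the sphere in the natural way.
Its faces are the \emph{bricks}, which make up an annulus, and two \emph{holes} bounded by $C_1$ and $C_n$.
For $0\leq i\leq n$ let $F(i,h)$ be the face between columns $i$ and $i+1$ and levels $h$ and $h+1$.
Thus all $F(0,h)$ denote one hole and all $F(n,h)$ the other.
The \emph{corners} of $F(i,h)$ are the junctions in $\{i,i+1\}\times\{h,h+1\}$.
We will use three evident facts.
\begin{itemize}
\item Changing $i$ or $h$ by one leads to the same face or to a neighbour in the dual graph.
\item Any two close junctions are corners of a common brick, provided $n\geq2$.
\item Each face incident with a vertex $x$ can be written as $F(i,h)$ with $\prv(x)$ and $\nxt(x)$ among its corners.
\end{itemize}
Replacing the two holes by a second annulus, the \emph{outer face}, gives a drawing of $W$ in the torus.

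Let $C$ be a cycle of $W$.
Take a $2$-connected block $H'$ of $W-C$, delete the boundary of the face of $H'$ that contains $C$, and take a $2$-connected block $H$ of what remains.
We call any such $H$ a \emph{core} on the side of $C$ that contains it.

\begin{definition}[$\Sigma$-decomposition]
Let $\Sigma$ be the sphere or the torus, and consider a drawing with crossings of a digraph $G\supseteq W$ in $\Sigma$ that extends the drawing of $W$.
For a core $H$, let $H^+$ consist of the vertices of $H$ and the vertices drawn in faces of $W$ whose boundary lies in $H$.
The drawing is a \emph{$\Sigma$-decomposition} if, whenever $C$ bounds a disc in $\Sigma$ and $H_1,H_2$ are cores on different sides of $C$, every path in $G$ from $H_1^+$ to $H_2^+$ has an internal vertex in $W$.
\end{definition}

This spells out two conventions that are implicit in~\cite{HKKW}.
First, the forbidden paths are those internally disjoint from $W$, as in the proof given there.
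Without this restriction the strongly connected wall would itself violate the condition.
Second, $C$ has to bound a disc, since the sets $H_i^+$ are defined there only for such curves.
Where there is a choice of blocks, we require the condition for every choice.

\section{The flat wall theorem}

Let $W$ be a wall of order $r$ in $D-A$, where $A\subseteq V(D)$, and let $D'$ be the strong component of $D-A$ that contains $W$.
Put $W^-=W[3,r-2]$ and call $V(W)\setminus V(W^-)$ the \emph{border}.
A \emph{$W^-$-bridge} is a weak component of $D'-W$ each of whose vertices lies on a walk in $D'$ from $W^-$ to $W^-$ with no internal vertex in $W$.
The \emph{compass} is the subgraph of $D'$ induced by $W$ and the $W^-$-bridges.

\begin{definition}[Flat wall~\cite{HKKW}]
The wall $W$ is \emph{flat under $A$} if the following hold.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $V(W)\cap A=\emptyset$.
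\item $D[V(D')\cup A]$ has directed separations $(Y_1,X_1)$ and $(X_2,Y_2)$ with $V(W)\subseteq X_1\cap X_2$, both with the union of $A$ and the border as separator, such that after deleting the separator every remaining vertex of $X_1$ is reachable from $W^-$ and every remaining vertex of $X_2$ reaches $W^-$.
\item The compass has a \emph{weak rendition}: a sphere-decomposition drawn entirely in the annulus bounded by $C_1$ and $C_r$.
\item This drawing extends to a torus-decomposition of $D'$.
\end{enumerate}
\end{definition}

The following is the main theorem of~\cite{HKKW}, with polynomial bounds.
Its last sentence records the absence of cross-rows, which is not formally part of flatness.

\begin{theorem}[Directed flat wall theorem]\label{thm:main}
Let $r,t\geq1$, and let $D$ be a digraph that does not have $\CG_t$ as a butterfly minor.
For every wall $W$ of order $2^{14}t^3(r+t)$ in $D$ there are a set $A\subseteq V(D)$ with $|A|\leq96t^2$ and a wall $W'\subseteq W-A$ of order $r$ that is flat under $A$.
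Moreover, no tile of $W'$ that lies in $(W')^-$ and has at most $r$ levels is crossed in $D-A$.
\end{theorem}

\subsection{Short jumps and flatness}

We first reduce flatness to a statement about jumps.
Let $W$ be a wall of order $r$ in a digraph $G$, and call the junctions of $W^-$ \emph{inner}.
Let $v$ be a vertex outside $W$.
If a path from $x\in V(W)$ to $v$ meets $W$ only in $x$, then $\prv(x)$ is an \emph{origin} of $v$.
If a path from $v$ to $y\in V(W)$ meets $W$ only in $y$, then $\nxt(y)$ is a \emph{destination} of $v$.
We call $v$ \emph{attached} if it has an inner origin or an inner destination.

\begin{definition}[Tame wall]
The wall $W$ is \emph{tame} in $G$ if every jump of $W$ whose internal vertices are all attached is short.
\end{definition}

\begin{lemma}\label{lem:tame}
A wall $W$ of order $r\geq5$ that is tame in $D-A$ is flat under $A$.
\end{lemma}

\begin{proof}
Condition (F1) holds by assumption.
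For (F2), let $M$ be the union of $A$ and the border.
Let $X_1$ consist of $M$ and the vertices reachable from $W^-$ in $D'-M$, and let $Y_1$ consist of $M$ and all other vertices of $D'$.
Define $X_2$ and $Y_2$ in the same way using the vertices that reach $W^-$.

Since $D'$ is strongly connected, we can choose for each vertex $v$ of $D'-W$ an origin $\prv(v)$ and a destination $\nxt(v)$, each of them inner whenever possible.
We observe:
\begin{itemize}
\item[$(*)$] Let $P$ be a path in $D'$ from $u$ to $v$, possibly of length zero, with no internal vertex in $W$.
If $\prv(u)$ or $\nxt(v)$ is inner, then these two junctions are close, and each of $u,v$ is in $W$ or attached.
\end{itemize}
Indeed, prolong $P$ by the paths that define $\prv(u)$ and $\nxt(v)$.
This gives a walk from $x$ to $y$ with $x,y\in V(W)$, $\prv(x)=\prv(u)$ and $\nxt(y)=\nxt(v)$, all of whose internal vertices are attached.
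Either $x=y$, or the walk contains a jump from $x$ to $y$, which is short.

\emph{The drawing.}
For an attached vertex $v$ of $D'$, the junctions $\prv(v)$ and $\nxt(v)$ are close by $(*)$.
Draw $v$ in a brick that has both as corners.
Draw all other vertices of $D'-W$ in the outer face of the torus.
Every vertex of the compass outside $W$ has an inner origin and an inner destination, so it lies in a brick.
Draw the edges of the compass in the annulus formed by the bricks, and the remaining edges anywhere.

Suppose that (F3) or (F4) fails for a cycle $C$ and a path $P$ from $u$ to $v$.

\emph{Separating cycles.}
Let $z\in\{u,v\}$ lie in $W$ or in a brick.
Let $H$ be the core with $z\in H^+$, and let $H'$ be the block of $W-C$ from which $H$ was obtained.
If $z\notin V(W)$, let $F_z$ be the brick containing $z$ and $U_z$ its boundary.
Otherwise let $U_z$ be a cycle of $H$ through $z$, and let $F_z$ be a face of $W$ in the sphere that is incident with $z$ and lies on the side of $U_z$ not containing $C$.
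In both cases $U_z\subseteq H$, and $\prv(z)$ and $\nxt(z)$ are corners of $F_z$.
Let $U'_z$ be the cycle bounding the face of $H'$ that contains $C$.
Then $U_z$, $U'_z$ and $C$ are disjoint, and each of them separates $F_z$ from all faces on the other side of $C$.

\emph{The ends of $P$.}
We show that $\prv(u)$ and $\nxt(v)$ are close, and that each of $u,v$ lies in $W$ or in a brick.
If (F3) fails, then $P$ lies in the compass.
If one of its ends is outside $W$, then $(*)$ applies, and otherwise $P$ is a jump with attached internal vertices.
If (F4) fails, let $z$ be the end of $P$ in the disc bounded by $C$.
Three disjoint cycles separate $F_z=F(i,h)$ from both holes, so $3\leq i\leq r-3$.
Hence all corners of $F_z$ are inner, and again $(*)$ applies.

It follows that $F_u$ and $F_v$ have corners that are close.
So their coordinates differ by at most two each, and their distance in the dual graph is at most four.
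But they are separated by the five disjoint cycles $U_u,U'_u,C,U'_v,U_v$, a contradiction.
\end{proof}

For $r\leq4$ the wall $W^-$ is empty and flatness is no restriction.
In that case any two faces are at dual distance at most four, by way of one of the holes, so the five cycles above cannot exist and no cycle has cores on both sides.
We therefore assume $r\geq5$ from now on.

\subsection{Removing long jumps}\label{sec:long}

Put $q=3t$.
The first lemma shows that $q$ well-spread jumps to the perimeter can realise any permutation of $q$ paths.

\begin{lemma}\label{lem:spiral}
Let $L$ be a wall with $w$ columns and at least $6q^3$ levels in a digraph $D$.
Let $J_1,\dots,J_q$ be disjoint jumps of $L$, each ending at an entry on $C_1$.
Let $x_a$ be the first vertex of $J_a$, and let $\prv(x_a)=(i_a,h_a)$.
If each term of $1,i_1,\dots,i_q,w$ exceeds the previous one by at least $2q$, then $\CG_t$ is a butterfly minor of $D$.
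\end{lemma}

\begin{proof}
Let $e_a$ be the level on which $J_a$ ends.
These levels are odd and distinct.
The at most $2q$ levels $h_a,e_a$ leave an interval of at least $3q^2-1$ other levels.
So, after shifting the level numbers by an even amount, we may assume that all $h_a$ and $e_a$ are larger than $K=3q^2-2$.
Let $B$ be the band of the slice $L[1,q]$ on levels $1,\dots,2t+2$.

We show that for every permutation $\sigma$ of $[q]$ there are disjoint paths around $B$ from $c$ to $\sigma(c)$, for $c\in[q]$.
If $\sigma$ exchanges $3j-1$ and $3j$ for every $j$ and fixes the rest, then Lemma~\ref{lem:assemble}, applied to $L[1,q]$ with $v_j=3j-2$, finishes the proof.

\emph{From the jumps to $B$.}
Define $d(a)$ so that $e_a$ is the $d(a)$-th largest of $e_1,\dots,e_q$.
Prolong $J_a$ along level $e_a$ to column $d(a)$, and then down this column to $B$.
These prolongations are nested and thus disjoint.
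Apart from their last vertices, they use only junctions of $L[1,q]$ on levels larger than $K$.

\emph{From $B$ to the jumps.}
Put $c_a=\sigma^{-1}(d(a))$, and define offsets $o_0=0$ and $o_a=i_a-c_a$.
By the spacing of the $i_a$, the sets $\{o_a+1,\dots,o_a+q\}$ for $a=0,\dots,q$ are disjoint ranges of columns of $L$, in this order from left to right.
As $K\geq2t+2+2q^2$, we can choose odd levels $\lambda(a,c)$ with $2t+2<\lambda(a,c)\leq K$, for $a,c\in[q]$, that strictly decrease in the lexicographic order of $(a,c)$.

For $c\in[q]$ define \emph{lane $c$} as follows.
It starts at the last vertex of $B$ in column $c$.
For $a=1,\dots,q$ in turn, it goes down column $o_{a-1}+c$ to level $\lambda(a,c)$, and then along this level to column $o_a+c$.
Finally it goes down column $o_q+c$ to the last level.
So the lane spirals to the right, and in each column $o_a+c$ with $a\geq1$ it visits all levels larger than $K$.

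We check that the lanes are disjoint.
Their vertical stretches lie in different columns, and their horizontal stretches lie on different levels.
On level $\lambda(a,c)$, lane $c$ passes a column used by another lane $c'$ in just two situations.
\begin{itemize}
\item The column is $o_{a-1}+c'$ with $c'>c$.
Lane $c'$ leaves it on level $\lambda(a,c')<\lambda(a,c)$.
It entered on level $\lambda(a-1,c')>\lambda(a,c)$ or, if $a=1$, started at $B$.
\item The column is $o_a+c'$ with $c'<c$.
Lane $c'$ enters it on level $\lambda(a,c')>\lambda(a,c)$.
It leaves on level $\lambda(a+1,c')<\lambda(a,c)$ or, if $a=q$, stops on the last level.
\end{itemize}
In neither case does lane $c'$ visit level $\lambda(a,c)$ in that column.
The lanes also avoid the prolongations above, since within $L[1,q]$ they use only levels from $2t+2$ to $K$.

As $o_a+c_a=i_a$, lane $c_a$ passes through the junction $\prv(x_a)$.
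Follow it to this junction, continue to $x_a$, and then follow the prolonged $J_a$.
No other lane uses a segment leaving this junction.
So we obtain disjoint paths around $B$ from $c_a$ to $d(a)=\sigma(c_a)$, as required.
\end{proof}

For the rest of the paper let $D$ and $W$ be as in Theorem~\ref{thm:main}, and put
\[
w=4q(r+2q)+2q.
\]
The wall $W$ has at least $6q^3$ levels.
It also has at least $64qtw=1152t^3(2r+12t+1)$ columns.

\begin{lemma}\label{lem:menger}
Let $L$ be a slice of $W$ of width $w$.
Then there are a slice $S\subseteq L$ of width $r$, with at least $2q$ columns of $L$ on either side of it, and a set $Z\subseteq V(D)\setminus V(S)$ with $|Z|<4q$, such that $Z$ meets every jump of $L$ that leads from $S$ to an entry of $L$ or from an exit of $L$ to $S$.
\end{lemma}

\begin{proof}
Choose $4q$ slices of width $r$ in $L$, the \emph{candidates}, with $2q$ further columns between consecutive candidates and at both ends of $L$.
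Delete from $D$ all vertices of $L$ except its entries.
For each candidate $S$ add a new vertex, with an edge to every remaining vertex that has an in-neighbour in $S$.

Suppose there are $2q$ disjoint paths from the new vertices to the entries.
They yield disjoint jumps of $L$ from distinct candidates to entries, and $q$ of these end on the same perimeter cycle.
By Lemma~\ref{lem:spiral} or its mirror image, this is impossible.
So, by Menger's theorem, fewer than $2q$ vertices meet all such paths.
The same argument with all edges reversed gives fewer than $2q$ vertices for the exits.

Let $S$ be a candidate whose new vertex belongs to neither of the two sets, and let $Z$ consist of the vertices of $D$ in these sets.
\end{proof}

Given $S\subseteq L$ and a set $A\subseteq V(D)$, let $\widehat L$ be the union of $L$ and all jumps of $L$ in $D-A$ that have an end in $S$.
A band of $W$ is \emph{clean} if it remains disjoint from $A$ when extended by one level at the top and one at the bottom.
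If $|A|<96t^2$, then any $600t^3$ consecutive levels contain a clean band together with its two extra levels, because they accommodate $96t^2$ disjoint extended bands.

\begin{lemma}\label{lem:isolate}
There are a set $A$ with $|A|<96t^2$ and slices $S_k\subseteq L_k$ for $k\in[8t]$, placed as in Lemma~\ref{lem:menger}, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item each $S_k$ is disjoint from $A$,
\item the digraphs $\widehat L_1,\dots,\widehat L_{8t}$ are pairwise disjoint, and
\item $\widehat L_k$ meets each clean band only in vertices of $L_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $64qt$ disjoint slices of width $w$ and apply Lemma~\ref{lem:menger} to each.
Say that two of them \emph{conflict} if the set $Z$ of one meets the other.
Each set $Z$ meets fewer than $4q$ slices.
So every subgraph of the conflict graph has a vertex of degree less than $8q$, and the conflict graph is $8q$-colourable.
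Hence there are $8t$ slices $L_1,\dots,L_{8t}$ no two of which conflict.
Let $S_k$ and $Z_k$ be the slice and the set belonging to $L_k$, and put $A=Z_1\cup\dots\cup Z_{8t}$.
Then $|A|<32qt=96t^2$, and (i) holds.

Fix $k$ and a clean band $B$. We claim:
\begin{itemize}
\item[$(\dagger)$] A non-trivial walk in $D-A$ that starts in $S_k$ and does not visit $L_k$ again cannot end in $B$, nor in a slice $L_{k'}$ with $k'\neq k$.
\end{itemize}
If it ends in $L_{k'}$, continue it to $B$ within $L_{k'}$, which avoids $Z_k$.
Once in $B$, continue to the next junction, go down one level if necessary, and follow a horizontal path towards $L_k$.
Stop on first reaching $L_k$, which happens at an entry.
As $B$ is clean, the whole walk avoids $Z_k$.
It contains a jump of $L_k$ from $S_k$ to an entry, contrary to the choice of $Z_k$.
This proves $(\dagger)$, and its reverse holds by symmetry.

So a jump $J$ of $L_k$ in $D-A$ with an end in $S_k$ avoids all other slices $L_{k'}$ and has no internal vertex in $B$.
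This gives (iii).
For (ii), it remains to show that $J$ avoids every jump $J'$ of $L_{k'}$ in $D-A$ with an end in $S_{k'}$.
By symmetry let $J$ start in $S_k$.
We have just seen that $J'$ avoids $L_k$.
If $J$ met $J'$, then following $J$ to a common vertex and $J'$ from there to its end would contradict $(\dagger)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $A$ and the slices from Lemma~\ref{lem:isolate}.
Select the levels
\[
\ell_j=j(600t^3+1)\qquad(j\in[2r])
\]
of $W$, with indices read modulo $2r$.
They run alternately to the right and to the left.
\emph{Gap $j$} consists of the levels strictly between $\ell_j$ and $\ell_{j+1}$, and there are at least $600t^3$ of them.
In each of the gaps $1$, $2$, $r+1$ and $r+2$ choose a clean band whose two extra levels also lie in that gap.

\paragraph{A slice without crosses}
Suppose that every $\widehat L_k$ contains a cross around one of these four bands.
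Then $2t$ of them contain a cross around the same band $B$.
Going through these from left to right, take alternately a path around $B$ along a single column and the cross.
All these paths are disjoint by Lemma~\ref{lem:isolate}(ii), and Lemma~\ref{lem:assemble} gives $\CG_t$, a contradiction.

So for some $k$ the digraph $\widehat L=\widehat L_k$ contains no cross around any of the four bands.
Write $L=L_k$ and $S=S_k$, and renumber the columns so that those of $S$ are $1,\dots,r$.
Let $W'$ consist of these columns and the paths $P_{\ell_j}\cap S$.
This is a wall of order $r$ in $W-A$.
We show that it is tame in $D-A$.

\paragraph{Jumps are short}
Put $O=V(L)\setminus V(S)$.
The set $V(W')\cup O$ contains all columns of $L$ and all paths $P_{\ell_j}\cap L$.
For vertices of $W'$ we take $\prv$ and $\nxt$ in the wall $W'$, keeping the names $\ell_j$ for its levels.
For the other vertices of $L$ we take them in $W$.

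\begin{claim}
Let $J$ be a non-trivial path in $D-A$ from $x\in V(W')$ to $y\in V(W')\cup O$ with no internal vertex in $V(W')\cup O$, and let $\prv(x)=(i,\ell_j)$.
Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $J\subseteq\widehat L$, and the interior of $J$ avoids each of the four bands that is not in gap $j-1$ or gap $j$;
\item $\nxt(y)$ lies in column $i-1$, $i$ or $i+1$;
\item if $y\in V(W')$, then $\nxt(y)$ lies on level $\ell_{j-1}$, $\ell_j$ or $\ell_{j+1}$.
\end{enumerate}
\end{claim}

\begin{proof}
The vertices of $L$ cut $J$ into jumps of $L$ that all start in $S$, so $J\subseteq\widehat L$.
At least two of the four bands lie in neither gap $j-1$ nor gap $j$.
Let $B_1$ and $B_2$ be any two such bands.
Let $z$ be the first vertex of $J$ after $x$ that lies in $W'$, $O$, $B_1$ or $B_2$.
By Lemma~\ref{lem:isolate}(iii) we have $z\in V(L)$.

Let $R\subseteq\widehat L$ be the walk that goes from $\prv(x)$ along $W'$ to $x$, along $J$ to $z$, and along the segment containing $z$, if any, to $\nxt(z)=(i',h')$.
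Before reaching $z$ it avoids both bands, and from $z$ on it meets at most one of them.
So we may assume that $R$ avoids $B_1$.
Furthermore, $R$ meets no columns of $L$ other than $C_i$ and $C_{i'}$, and it meets $P_{\ell_{j\pm1}}\cap L$ only if $h'$ is that level.

We apply Lemma~\ref{lem:cross} to the wall $L$ and its band $B_1\cap L$.
A cross obtained in this way lies in $\widehat L$, and so it would be a cross around $B_1$ by Lemma~\ref{lem:isolate}(iii).
There is none, so case (i) of Lemma~\ref{lem:cross} shows that $|i-i'|\leq1$.
In particular $-1<i,i'<r+2$.
With the levels numbered from $B_1$, the levels $\ell_{j-1},\ell_j,\ell_{j+1}$ occur in this order.
Case (ii), with $c=-1$, $c'=r+2$ and $\ell=\ell_{j\pm1}$, now shows that
\[
\ell_{j-1}-1\leq h'\leq\ell_{j+1}+1.
\]
If $z$ were internal to $J$, then $z\in V(B_2)\setminus V(W')$, and $\nxt(z)$ would be a junction of $B_2$.
But all levels of $B_2$ are outside the displayed range.
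Hence $z=y$, and (a), (b) and (c) follow.
\end{proof}

No vertex of $O$ has an inner origin with respect to $W'$ in $D-A$.
Otherwise there would be a path as in the claim with $3\leq i\leq r-2$ and $y\in O$.
Then $\nxt(y)$ lies in a column at most $1$ or at least $r$, contradicting (b).
By reversing all edges, no vertex of $O$ has an inner destination either.
So no attached vertex lies in $O$.
The claim therefore applies to every jump of $W'$ whose internal vertices are attached, and by (b) and (c) every such jump is short.
Thus $W'$ is tame in $D-A$, and it is flat under $A$ by Lemma~\ref{lem:tame}.

\paragraph{No tile is crossed}
Finally, suppose that two paths witness that a tile $T$ in $(W')^-$ with at most $r$ levels is crossed in $D-A$.
They split into jumps of $W'$ with ends in $T$, and the internal vertices of these jumps are attached.
At most $r+1$ consecutive gaps are next to a level of $T$, so one of the four bands lies in none of them.
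By (a), both paths lie in $\widehat L$ and avoid this band.
Prolonging them along the two outermost columns of $T$ gives a cross around it, a contradiction.
\qed

\section{Conclusion}

Each slice in our proof needs only $O(t)$ apex vertices.
The quadratic bound arises because we delete the separators of $8t$ slices at once, which keeps their crosses disjoint.
We do not know whether $O(t)$ apex vertices suffice, and we have made no attempt to optimise the order of the wall.

\begin{thebibliography}{9}

\bibitem{Chu}
J.~Chuzhoy.
Improved bounds for the flat wall theorem.
In \emph{Proceedings of SODA 2015}. arXiv:1410.0276.

\bibitem{GKKK}
A.~C. Giannopoulou, K.~Kawarabayashi, S.~Kreutzer and O.~Kwon.
The directed flat wall theorem.
In \emph{Proceedings of SODA 2020}.

\bibitem{GW}
A.~C. Giannopoulou and S.~Wiederrecht.
A flat wall theorem for matching minors in bipartite graphs.
In \emph{Proceedings of STOC 2024}. arXiv:2110.07553.

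\bibitem{HKKW}
M.~Hatzel, K.~Kawarabayashi, S.~Kreutzer and S.~Wiederrecht.
A directed flat wall theorem excluding a crossrow grid.
arXiv:2608.02997, 2026.

\bibitem{KK}
K.~Kawarabayashi and S.~Kreutzer.
The directed grid theorem.
In \emph{Proceedings of STOC 2015}. arXiv:1411.5681.

\bibitem{KTW}
K.~Kawarabayashi, R.~Thomas and P.~Wollan.
A new proof of the flat wall theorem.
\emph{J. Combin. Theory Ser. B} 129 (2018), 204--238.

\bibitem{Menger}
K.~Menger.
Zur allgemeinen Kurventheorie.
\emph{Fund. Math.} 10 (1927), 96--115.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
Graph minors. XIII. The disjoint paths problem.
\emph{J. Combin. Theory Ser. B} 63 (1995), 65--110.

\end{thebibliography}
\end{document}
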